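\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\mathrm{loc}}}
\newcommand{\Cp}{C_p}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\clUp}{\overline{U}^{\,p}}
\newcommand{\bdyp}{\partial_p}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of fine continuity for the Dirichlet problem
on finely open sets in metric spaces}
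\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Latvala showed that the Dirichlet problem for the
$p$-energy, $1<p<\infty$, on a finely open set has a finely continuous
solution whenever the Sobolev boundary data are continuous.
We give a short proof of their theorem in its full generality, on complete
metric spaces with a doubling measure and a $p$-Poincar\'e inequality.
A single competitor shows that truncations of the solution are ordinary
subminimizers on open sets.
This replaces the theory of fine superminimizers, including the density
theorem and the pasting lemma, as well as the description of zero boundary
values by fine limits.
}

\medskip

\noindent{\small Mathematics Subject Classification (2020):
Primary: 31E05; Secondary: 30L99, 31C40, 35J92.}

\section{Introduction}

A harmonic function with continuous boundary data may fail to have a limit
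at an irregular boundary point. If such a point is added to the domain, the
resulting set is finely open. On finely open sets one should therefore ask
for solutions which are continuous in the fine topology, rather than in the
metric one. For the linear theory of such solutions, see
Fuglede~\cite{Fug} and Luke\v{s}--Mal\'y--Zaj\'i\v{c}ek~\cite{LMZ}.

Equations of $p$-Laplace type on quasiopen subsets of $\R^n$ were treated by
Kilpel\"ainen--Mal\'y~\cite{KiMa92}, whose Theorem~5.3 is a fine continuity
result of this kind. On metric spaces, existence and uniqueness for the
Dirichlet problem on nonopen sets are due to
Bj\"orn--Bj\"orn~\cite{BBnonopen}, and fine continuity to
Bj\"orn--Bj\"orn--Latvala~\cite{BBL}. The theory in~\cite{BBL} was carried
further in~\cite{BBLconv} and~\cite{BBLPerron}.

The purpose of this note is to give a simpler proof of the main result
of~\cite{BBL}, which reads as follows. The space $X$ is complete, carries a
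doubling measure and supports a $p$-Poincar\'e inequality, $1<p<\infty$.
We write $\Np$ for the Newtonian Sobolev space, and $\clUp$ for the closure of
$U$ in the fine topology.

\begin{thm} \label{thm-main}
\textup{(\cite[Theorem~1.1]{BBL})}
Let $U\subset X$ be a bounded finely open set with $\Cp(X\setm U)>0$.
Assume that either
\begin{enumerate}
\item \label{case-a} $f\in\Np(U)$ and $S=U$, or
\item \label{case-b} $f\in\Np(X)$ and $S=\clUp\cap\partial U$.
\end{enumerate}
If $f|_S:S\to\eR:=[-\infty,\infty]$ is continuous, then the Dirichlet problem
in $U$ with boundary data $f$ has a finely continuous solution.
\end{thm}

In~\cite{BBL}, the conditions that $U$ is bounded and $\Cp(X\setm U)>0$ are
part of the definition of the Dirichlet problem (Definition~6.1 therein).
We need them only to know that a minimizer exists.

We keep one idea from \cite[Lemma~7.3]{BBL}, whose proof was in turn inspired
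by~\cite{KiMa92}: truncate the solution at a level beyond the nearby boundary
data, and extend it by that constant. In~\cite{BBL} this is justified through
a theory of fine superminimizers. That route passes through local Newtonian
spaces built on $p$-strict subsets, a density theorem (Proposition~4.5), an
enlargement of the class of test functions (Lemma~5.5), a pasting lemma
(Lemma~5.7) and a characterization of zero boundary values by fine limits
(Theorem~7.2). It also needs the fact that Newtonian functions on finely open
sets are finely continuous quasieverywhere (Theorem~3.5).

None of these results is used here. The point is that the solution $h$
minimizes the energy in all of $U$, so competitors need not be kept away from
the boundary. If $w$ is the zero extension of $(h-c)_+$ and $\phi\ge0$ is a test
function, then $h-\min\{\phi,w\}$ is such a competitor, and its energy
inequality shows at once that $w$ is a subminimizer. Using all rational levels
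$c$ together, we then obtain the fine limits of $h$, and their agreement with
$h$ quasieverywhere, in a single step.

Besides the basic calculus of upper gradients, the proof uses three earlier
results, all of which are also used in~\cite{BBL}. They are the existence of a
minimizer, the behaviour of finely open sets along curves
(Theorem~\ref{thm-path}) and the fine continuity of superminimizers on
\emph{open} sets (Theorem~\ref{thm-open}).

The note is organized as follows. Sections~\ref{sect-prelim}
and~\ref{sect-fine} contain definitions and known results. The proof of
Theorem~\ref{thm-main} consists of one lemma, in Section~\ref{sect-dir}, and a
topological argument, in Section~\ref{sect-cont}. So that the whole route from
the weak Harnack inequality is visible, Section~\ref{sect-open} includes a
proof of the known Theorem~\ref{thm-open}.

\section{Notation and preliminaries}
\label{sect-prelim}

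\emph{Throughout, $1<p<\infty$ and $X=(X,d,\mu)$ is a complete metric space
with more than one point. The measure $\mu$ is a complete doubling Borel
measure, and a $p$-Poincar\'e inequality holds on $X$.}

\medskip

The material in this section can be found in Bj\"orn--Bj\"orn~\cite{BBbook}.
Balls are open, and $\lambda B=B(x,\lambda r)$ if $B=B(x,r)$.
Curves are nonconstant, compact, rectifiable and parameterized by arc length.
A statement is true for \emph{$p$-almost every curve} if some nonnegative
$\rho\in L^p(X)$ has infinite integral over every curve for which it is false.
In that case, $p$-almost every curve is such that the statement is true for all
of its subcurves.

A measurable $g\ge0$ is a \emph{$p$-weak upper gradient} of $u:X\to\eR$ if
\begin{equation} \label{eq-ug}
  |u(x)-u(y)|\le\int_\gamma g\,ds
\end{equation}
for $p$-almost every curve $\gamma$, where $x$ and $y$ are its endpoints.
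We read $|u(x)-u(y)|$ as $\infty$ unless both values are finite.
The standing assumptions on $\mu$ mean that, for some $C,\lambda\ge1$,
\[
  0<\mu(2B)\le C\mu(B)<\infty
\]
and
\[
  \frac{1}{\mu(B)}\int_B|u-u_B|\,d\mu
  \le C\diam(B)\biggl(\frac{1}{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
whenever $B$ is a ball and $u$ is an integrable function with $p$-weak upper
gradient $g$ and mean value $u_B$ over $B$.

The \emph{Newtonian space} $\Np(X)$ consists of the everywhere defined
$u\in L^p(X)$ having a $p$-weak upper gradient in $L^p(X)$. Among these
gradients there is an a.e.\ smallest one, $g_u$, and
$\|u\|_{\Np(X)}^p=\int_X(|u|^p+g_u^p)\,d\mu$.
For measurable $E\subset X$, the space $\Np(E)$ and its local version
$\Nploc(E)$ are obtained by using only curves in $E$.
These spaces are lattices, and $g_{u_+}\le g_u$ a.e., where $u_+=\max\{u,0\}$.
Minimal gradients are \emph{local}: for each $c\in\R$,
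\begin{equation} \label{eq-local}
  g_u=g_v \quad\text{a.e.\ in } \{u=v+c\}.
\end{equation}
By $\Np_0(E)$ we denote the set of functions in $\Np(X)$ which vanish outside
$E$. If $G$ is open, then every function in $\Nploc(G)$ with compact support in
$G$ belongs to $\Np(X)$ when extended by zero.

The \emph{Sobolev capacity} $\Cp(E)$ is the infimum of $\|u\|_{\Np(X)}^p$ over
the $u\in\Np(X)$ with $u\ge1$ on $E$. It is countably subadditive, and
\emph{quasieverywhere} (q.e.) means outside a set of zero capacity.
Changing a Newtonian function on such a set affects neither its membership in
$\Np$ nor its minimal gradient.
For a subset $E$ of a ball $B$, the \emph{variational capacity} $\cp(E,2B)$ is
the infimum of $\int_X g_u^p\,d\mu$ over the $u\in\Np_0(2B)$ with $u\ge1$ on $E$.

\section{Fine topology and superminimizers}
\label{sect-fine}

\begin{deff}
We call $E\subset X$ \emph{thin} at $z$ if
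\begin{equation} \label{eq-thin}
  \int_0^1\biggl(\frac{\cp(E\cap B(z,r),B(z,2r))}{\cp(B(z,r),B(z,2r))}
  \biggr)^{1/(p-1)}\frac{dr}{r}<\infty,
\end{equation}
where $0/0$ is read as $1$. The \emph{finely open} sets are those $V$ whose
complement is thin at every point of $V$.
\end{deff}

These sets form the \emph{fine topology}, which contains the metric topology.
\emph{Fine continuity} of an $\eR$-valued function refers to this topology on
its domain. The fine boundary of a finely open set $U$ is
$\bdyp U=\clUp\setm U$, and it is contained in $\clUp\cap\partial U$.

Note that \emph{a nonempty finely open set has positive capacity}. Indeed, if
$\Cp(V)=0$ and $E=X\setm V$, then the quotient in \eqref{eq-thin} is
identically $1$, so $E$ is nowhere thin.

The next result underlies the use of upper gradients on finely open sets.
Part~\ref{path-a} is obtained by combining
Bj\"orn--Bj\"orn--Latvala~\cite[Theorem~1.4\,(a)]{BBLCartan}, a consequence of
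the Choquet property, with \cite[Lemma~9.3]{BBnonopen} and
Shanmugalingam~\cite[Remark~3.5]{Sh}. Part~\ref{path-b} then follows from
\cite[Corollary~3.7]{BBnonopen}.

\begin{thm} \label{thm-path}
Let $U$ be finely open.
\begin{enumerate}
\item \label{path-a}
$U$ is measurable, and $\gamma^{-1}(U)$ is relatively open in the parameter
interval for $p$-almost every curve $\gamma$.
\item \label{path-b}
For $u\in\Np(X)$, the minimal gradient of $u|_U$ in the space $U$ equals $g_u$
a.e.\ in $U$.
\end{enumerate}
\end{thm}

After multiplication by a cutoff function, \ref{path-b} applies in $G\cap U$
to $u\in\Nploc(G)$, for any open $G$. We can thus write $g_u$ without naming
the underlying set.
Since intervals are connected, \ref{path-a} applied to the disjoint finely open
sets $U$ and $X\setm\clUp$ shows that
\begin{equation} \label{eq-cross}
  \text{$p$-almost every curve meeting both $U$ and $X\setm U$ meets $\bdyp U$.}
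\end{equation}
A similar use of connectedness appears in \cite[Section~3]{BBLPerron}.

\begin{deff}
Let $G$ be open. A \emph{test function} in $G$ is a bounded nonnegative
$\phi\in\Np(X)$ with compact support in $G$. We call $v\in\Nploc(G)$ a
\emph{superminimizer} in $G$, and $-v$ a \emph{subminimizer}, if
\[
  \int_{\{\phi>0\}}g_v^p\,d\mu\le\int_{\{\phi>0\}}g_{v+\phi}^p\,d\mu
  \quad\text{for all test functions $\phi$ in $G$.}
\]
\end{deff}

This agrees with the usual definitions, by \cite[Proposition~7.9]{BBbook}.
The following theorem is due to J.~Bj\"orn~\cite[Theorem~4.4]{JB} and
Korte~\cite[Theorem~4.3]{Korte}; see also
\cite[Proposition~9.4 and Theorem~11.38]{BBbook} and Section~\ref{sect-open}
below.

\begin{thm} \label{thm-open}
Every superminimizer, and hence every subminimizer, in an open set $G$
coincides q.e.\ with a finely continuous function from $G$ to $\eR$.
\end{thm}

\section{The Dirichlet problem and truncations}
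\label{sect-dir}

\emph{In this section and the next, $U$, $f$ and $S$ are as in
Theorem~\ref{thm-main}.}

\begin{deff}
A function $h\in\Np(U)$ \emph{solves the Dirichlet problem} in $U$ with
boundary data $f$ if $h-f\in\Np_0(U)$ and
\begin{equation} \label{eq-min}
  \int_U g_h^p\,d\mu\le\int_U g_{h-\psi}^p\,d\mu
  \quad\text{for all }\psi\in\Np_0(U).
\end{equation}
\end{deff}

By \cite[Theorem~4.2]{BBnonopen}, a solution $h$ exists. We fix one, and note
that every function equal to $h$ q.e.\ is a solution too. We may therefore
assume that
\[
  h=f+h_0 \quad\text{everywhere in } U,
\]
where $h_0\in\Np(X)$ is real-valued and vanishes outside $U$.

\begin{lem} \label{lem-key}
Let $G\subset X$ be open and let $c\in\R$ be such that $f\le c$ on $G\cap S$.
Then
\[
  w=\begin{cases}
     (h-c)_+ & \text{in } U,\\
     0 & \text{in } X\setm U,
  \end{cases}
\]
is a subminimizer in $G$.
\end{lem}

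The first half of the proof is a variant of the sandwich lemma for $\Np_0$,
cf.\ \cite[Lemma~2.37]{BBbook}.

\begin{proof}
We first check that $w\in\Nploc(G)$. Let $F=h_0$ in case~\ref{case-a} and
$F=f+h_0$ in case~\ref{case-b}. Then $F\in\Np(X)$ and
\begin{equation} \label{eq-wF}
  w(x)\le|F(x)-F(y)|
  \quad\text{for } x\in G\cap U \text{ and } y\in G\cap\bdyp U.
\end{equation}
Indeed, in case~\ref{case-a} we have $h(x)-c\le F(x)$ and $F(y)=0$, while in
case~\ref{case-b} we have $h(x)=F(x)$ and $F(y)=f(y)\le c$.

On $p$-almost every curve in $U$, inequality \eqref{eq-ug} holds for $w$ and
$g_h$. For $p$-almost every other curve $\gamma$ in $G$, both endpoints $x$
satisfy $0\le w(x)\le\int_\gamma g_F\,ds$. This is trivial if $x\notin U$, and
follows from \eqref{eq-cross} and \eqref{eq-wF} if $x\in U$. Hence
$g_h\chi_U+g_F\in L^p(X)$ is a $p$-weak upper gradient of $w$ in $G$.
Since $w\le|h|+|c|$ in $U$, it follows that $w\in\Nploc(G)$.

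Now let $\phi$ be a test function in $G$, and put
\[
  \psi=\min\{\phi,w\}\in\Np_0(U)
  \quad\text{and}\quad
  A=\{\psi>0\}\subset G\cap U.
\]
By \eqref{eq-local}, the integrands in \eqref{eq-min} agree a.e.\ outside $A$,
so \eqref{eq-min} holds with the integrals taken over $A$. In $A$ we have
$h=c+w$ and $h-\psi=c+(w-\phi)_+$, while $w=0$ in $\{\phi>0\}\setm A$.
Using \eqref{eq-local} again, we get
\begin{align*}
  \int_{\{\phi>0\}}g_w^p\,d\mu
  =\int_A g_h^p\,d\mu
  &\le\int_A g_{h-\psi}^p\,d\mu \\
  &=\int_A g_{(w-\phi)_+}^p\,d\mu
  \le\int_{\{\phi>0\}}g_{w-\phi}^p\,d\mu.
  \qedhere
\end{align*}
\end{proof}

\section{Fine continuity of the solution}
\label{sect-cont}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $c\in\Q$, consider the open sets
\[
  G_c^+=X\setm\overline{\{x\in S:f(x)>c\}}
  \quad\text{and}\quad
  G_c^-=X\setm\overline{\{x\in S:f(x)<c\}}.
\]
Then
\begin{equation} \label{eq-cover}
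  z\in G_c^+\cup G_c^- \quad\text{whenever } z\in U \text{ and } c\ne f(z).
\end{equation}
For $z\in S$ this is due to the continuity of $f|_S$. If $z\in U\setm S$, then
we are in case~\ref{case-b} and $z$ lies outside the closed set
$\partial U\supset S$.

Apply Lemma~\ref{lem-key} to $h$, and also to the solution $-h$ with data $-f$.
By Theorem~\ref{thm-open}, there are finely continuous functions
$v_c^\pm:G_c^\pm\to\eR$ and, since $\Q$ is countable, a single set $D\subset U$
with $\Cp(U\setm D)=0$ such that for all $c\in\Q$,
\[
  v_c^+=\max\{h,c\} \text{ in } D\cap G_c^+
  \quad\text{and}\quad
  v_c^-=\min\{h,c\} \text{ in } D\cap G_c^-.
\]
For $z\in U$, let
\[
  m(z)=\sup_V\inf_{V\cap D}h
  \quad\text{and}\quad
  M(z)=\inf_V\sup_{V\cap D}h,
\]
where $V$ runs through the finely open sets containing $z$. Each $V\cap U$ has
positive capacity and thus meets $D$, so $m\le M$. Directly from the
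definition, $m$ is finely lower semicontinuous, $M$ is finely upper
semicontinuous, and $m\le h\le M$ in $D$. It therefore suffices to show that
$m=M$, since this function is then finely continuous and equal to $h$ q.e.

Suppose that $m(z)<M(z)$, and choose a rational $c\ne f(z)$ with
$m(z)<c<M(z)$. By \eqref{eq-cover} and symmetry, we may assume that
$z\in G_c^+$. As $m(z)<c$, every fine neighbourhood of $z$ contains a point of
$D\cap G_c^+$ at which $h<c$, and at such a point $v_c^+=c$. Hence $v_c^+(z)=c$,
by fine continuity. But $h\le v_c^+$ in $D\cap G_c^+$, so
$M(z)\le v_c^+(z)=c$, which is a contradiction.
\end{proof}

\begin{remark}
In case~\ref{case-b} we have $\bdyp U\subset S$, and the proof applies without
change to every $z\in\clUp$. The solution then has a finely continuous
extension to $\clUp$.
\end{remark}

\section{Fine continuity on open sets}
\label{sect-open}

\emph{In this section $G$ is an open set.}

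\medskip

We end by deriving Theorem~\ref{thm-open} from the following three standard
facts.
\begin{enumerate}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\item \label{f-lsc}
A superminimizer $v$ in $G$ can be redefined on a set of zero capacity so that
$v(x)=\lim_{r\to0}\essinf_{B(x,r)}v>-\infty$ for every $x\in G$. It is then
lower semicontinuous. See Kinnunen--Martio~\cite{KiMa02} or
\cite[Theorem~8.22 and Proposition~9.4]{BBbook}.
\item \label{f-harnack}
(Weak Harnack inequality) There are $q>p-1$, $\Lambda\ge3$ and $C$ such that
every nonnegative superminimizer $u$ in a ball $\Lambda B$ satisfies
$\int_{2B}u^q\,d\mu\le C\mu(B)(\essinf_B u)^q$. See
Kinnunen--Martio~\cite{KiMa03} or \cite[Theorem~8.34]{BBbook}.
\item \label{f-cap}
If $B$ has radius $r<\frac18\diam X$, then $\mu(B)/r^p\le C\cp(B,2B)$. See
\cite[Proposition~6.16]{BBbook}.
\end{enumerate}
The scheme, a Caccioppoli inequality followed by telescoping, is the classical
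one, cf.\ Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~12]{HKM} and
Korte~\cite{Korte}. Convexity takes the place of the equation, as in
\cite{KiMa03} and \cite[Chapter~8]{BBbook}. We have merely arranged the
estimates so that one test function suffices.

\begin{proof}[Proof of Theorem~\ref{thm-open}]
Let $v$ be as in~\ref{f-lsc}. The sets $\{v>t\}$ are open, so it remains to
show that $E=\{x\in G:v(x)\ge t\}$ is thin at each $z\in G$ with
$v(z)<t<\infty$. We may assume that $v(z)=0$ and $t=1$. Put
$a(r)=-\essinf_{B(z,r)}v$. Then $a$ is nonnegative and nondecreasing, and
$v\ge-a(r)$ everywhere in $B(z,r)$. Fix $0<R<\frac18\diam X$ with
$B(z,\Lambda R)\subset G$ and $a(\Lambda R)<\infty$.

Let $0<r<R$, $B=B(z,r)$ and $s>a(\Lambda r)-a(r)$. The constants $C$ below do
not depend on $r$ or $s$. The superminimizer $u=v+a(\Lambda r)+s$ satisfies
$u\ge s>0$ in $\Lambda B$, $u\ge1$ in $E$ and $\essinf_B u\le2s$.
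Thus, by~\ref{f-harnack},
\begin{equation} \label{eq-harnack}
  \int_{2B}u^{p-1}\,d\mu\le s^{p-1-q}\int_{2B}u^q\,d\mu\le Cs^{p-1}\mu(B).
\end{equation}
Define $\alpha>0$ by $q=(1+\alpha)(p-1)$, and let, for $\tau\ge s$,
\[
  \Phi(\tau)=e^{-\tau}+(s/\tau)^\alpha\le2
  \quad\text{and}\quad
  \Psi(\tau)=-\Phi'(\tau)=e^{-\tau}+\alpha s^\alpha\tau^{-1-\alpha}.
\]
Choose $\eps>0$ with $\eps\Psi\le1$, and put
\[
  \eta=\min\{1,(2-d(\,\cdot\,,z)/r)_+\},\quad
  \phi=\eps\eta^p\Phi(u)
  \quad\text{and}\quad
  \theta=\eps\eta^p\Psi(u),
\]
with $\phi=\theta=0$ outside $2B$. Then $\phi$ is a test function in $G$, and
a.e.\ in $2B$ we have $\phi>0$ and $0<\theta\le1$. Along $p$-almost every curve
in $\Lambda B$, the function $u$ is absolutely continuous and
$(u+\phi)'=(1-\theta)u'+\eps p\eta^{p-1}\Phi(u)\eta'$ a.e. Consequently,
\[
  g_{u+\phi}\le(1-\theta)g_u+\theta\,\frac{2p}{r\eta\Psi(u)}
  \quad\text{a.e.\ in } 2B,
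\]
and by convexity,
$g_{u+\phi}^p\le(1-\theta)g_u^p+\eps(2p/r)^p\Psi(u)^{1-p}$.
We insert this into the superminimizing inequality and subtract the finite
integral $\int_{2B}(1-\theta)g_u^p\,d\mu$. Since
$\Psi(u)^{1-p}\le Cs^{p-1-q}u^q$, it follows from \eqref{eq-harnack} that
\begin{equation} \label{eq-cacc}
  \int_{2B}\eta^p\Psi(u)g_u^p\,d\mu
  \le\Bigl(\frac{2p}{r}\Bigr)^p\int_{2B}\Psi(u)^{1-p}\,d\mu
  \le Cs^{p-1}\frac{\mu(B)}{r^p}.
\end{equation}

The function $\eta\min\{u,1\}$ is admissible for $\cp(E\cap B,2B)$. Moreover,
$\Psi(u)\ge1/e$ where $u<1$, and $\min\{u,1\}^p\le u^{p-1}$. The Leibniz rule,
\eqref{eq-harnack}, \eqref{eq-cacc} and~\ref{f-cap} therefore give
\begin{align*}
  \cp(E\cap B,2B)
  &\le C\int_{2B}\eta^p\Psi(u)g_u^p\,d\mu+\frac{C}{r^p}\int_{2B}u^{p-1}\,d\mu\\
  &\le Cs^{p-1}\cp(B,2B).
\end{align*}
Letting $s$ decrease to $a(\Lambda r)-a(r)$, we see that for $r<R$ the
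$1/(p-1)$-th power of the quotient in \eqref{eq-thin} is at most
$C(a(\Lambda r)-a(r))$. For $r\ge R$ it is at most $1$. Finally, for
$0<\delta<R$,
\[
  \int_\delta^R(a(\Lambda r)-a(r))\,\frac{dr}{r}
  =\int_R^{\Lambda R}a(r)\,\frac{dr}{r}
   -\int_\delta^{\Lambda\delta}a(r)\,\frac{dr}{r}
  \le a(\Lambda R)\log\Lambda,
\]
and letting $\delta\to0$ shows that $E$ is thin at $z$.
\end{proof}

\end{document}
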